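\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
\newcommand\pgl{\mathrm{PGL}_p}
\newcommand\gl{\mathfrak{gl}_p}
\newcommand\liesl{\mathfrak{sl}_p}
\newcommand\sym{\mathrm{S}_p}
\newcommand\cyc{\mathrm{C}_p}
\newcommand\ch[1]{\mathrm{A}^{*}_{#1}}
\newcommand\coh[1]{\mathrm{H}^{*}_{#1}}
\newcommand\Q[1]{\mathrm{Q}_{#1}}
\newcommand\tate{\widehat{\mathrm H}}
\newcommand\res{\operatorname{res}}
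\newcommand\chr{\operatorname{char}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\chern{\operatorname{c}}
\newcommand\oP{\overline{P}}
\newcommand\oR{\overline{R}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\ft{\mathfrak{t}}
\newcommand\cX{\mathcal{X}}
\newcommand\parts{\mathsf{p}}

\begin{document}

\title[The multiplicative structure for $\pgl$]{On the multiplicative structure of the cohomology and the Chow ring of the classifying space of $\pgl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we give an explicit finite presentation of the Chow ring of the classifying space of $\pgl$ over an arbitrary field, and of its integral cohomology ring. This solves the problem in invariant theory to which Vistoli reduced the question over the complex numbers. We show that the least number of generators of these rings is $\exp\bigl(2\pi\sqrt{p/3}+O(\log^2p)\bigr)$, we exhibit a generating set of this size, and we prove a similar formula for the least number of relations.
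\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristic classes of torsors under a linear algebraic group $G$ over a field $k$ form a ring $\ch G$, the Chow ring of the classifying space, introduced by Totaro in \cite{totaro}. Over $\CC$ it maps to the integral cohomology ring $\coh G$ of $\mathrm BG$. For the general linear and the symplectic groups these are polynomial rings. For the projective linear groups they are much less well understood.

Let $p$ be an odd prime, $G=\pgl$, $T$ its diagonal torus, and $R=(\ch T)^{\sym}$ the ring of integral invariants of the Weyl group. Assuming that $k$ has characteristic $0$ and contains the $p^{\rm th}$ roots of $1$, Vistoli proved in \cite{vistoli} that $\ch G\to R$ has a multiplicative section, and described $\ch G$ and $\coh G$ as algebras over $R$. This gives their additive structures, but it gives their products only in terms of the unknown ring $R$. The closest other results are the following.
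\begin{enumerate}
\item For $p=3$ the ring $R$ has three generators and one relation (Vezzosi, \cite{vezzosi}).
\item For $\mathrm{PGL}_n$, Crowley and Gu identify the ring of invariants with the cohomology modulo torsion (\cite{crowley-gu}). Fan, Zha, Zhang and Zhong compute it up to degree $6$, that is, cohomological degree $12$ (\cite{fzzz}). Both \cite{fzzz} and \cite{fan} record that its structure is unknown for $n\geq5$.
\item The mod $p$ cohomology of $\mathrm B\pgl$ was determined additively by Kameko and Yagita (\cite{kameko-yagita}), and multiplicatively by Fan (\cite{fan}), again in terms of $R$.
\end{enumerate}

In this paper we determine $R$, and remove the hypotheses on the field. We prove the following; the precise statements are in Section~\ref{sec:main}.
\begin{enumerate}
\item The rings $R$, $\ch G$ and $\coh G$ have finite presentations given by closed formulas, uniform in $p$. With at most three exceptions, the generators are pushforwards of monomials in the Chern classes of the relative tangent bundle of the universal Brauer--Severi scheme.
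\item This holds over every field, and the answer depends on the field. If $\chr k\ne p$, the torsion of $\ch G$ is generated as an ideal by a class of degree $(p+1)[k(\mu_p):k]$. If $\chr k=p$ there is no torsion, and $\ch G\simeq R$.
\item Up to factors $\exp(O(\log^2p))$, the least number of generators of each of these rings is the number of partitions of $2p$, and the least number of relations is its square. A simple rule selects a generating set of this size.
\item In each degree less than $p$, the exact number of generators is the number of perpetuants of that weight in classical invariant theory.
\end{enumerate}
Our presentations are not minimal, and in degrees at least $p$ we do not obtain the exact number of generators. We say nothing about $\mathrm{PGL}_n$ for composite $n$.

The method is to study separately the ideal of classes pushed forward from the Brauer--Severi scheme, and the quotient by this ideal. The ideal is controlled by two Tate cohomology groups of $\sym$. The quotient only sees division algebras, so in the stratification of the adjoint representation almost all strata can be ignored.

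The use of the adjoint representation and of the group $\cyc\ltimes T$ is due to Vezzosi and Vistoli, and our construction of the torsion class follows Vistoli's. For Chow rings we use neither his main theorems nor Totaro's theorem on restriction to the normalizer of a torus; for cohomology we rely on his description of $\coh G$ in terms of $\ch G$. Pushforwards from flag varieties were applied to integral invariants by Demazure (\cite{demazure}), and with real coefficients fiber integrals over projective bundles were used by Reznikov (\cite{reznikov}). Our quotient is similar in spirit to Vishik's isotropic Chow groups (\cite{vishik}).

Finding generators by way of the coinvariants is a standard device in modular invariant theory (\cite{sezer-shank}, \cite{fssw}), and lower bounds by partition numbers are known for invariants of binary forms (\cite{den}). The induction in Lemma~\ref{lem:powers} was suggested by the proof of the Schwartz--Zippel lemma with multiplicities in \cite{dkss}. The main new ingredients are Propositions \ref{prop:theta}, \ref{prop:straighten} and~\ref{prop:lower}.

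\section{Notations and conventions}

We fix an odd prime $p$ and an arbitrary field $k$; for cohomology we take $k=\CC$. If $\chr k\neq p$, we let $\omega$ be a primitive $p^{\rm th}$ root of $1$ in an algebraic closure of $k$, and set $e=[k(\omega):k]$.

We set $G=\pgl$, and call $T$ the diagonal torus, $N=\sym\ltimes T$ its normalizer, and $M=\cyc\ltimes T$, where $\cyc$ is generated by the cycle $\sigma=(1\,2\,\dots\,p)$. The ring $S=\ch T$ is the subring of $\ZZ[x_1,\dots,x_p]$ generated by the $x_i-x_j$. We set
\[
R=S^{\sym}\subseteq P=S^{\mathrm S_{p-1}},
\]
where $\mathrm S_{p-1}$ is the stabilizer of $1$, and denote by $\res\colon\ch G\to R$ the restriction. Define $a_1,\dots,a_{p-1}$ and $a_p=1$ by
\[
g(y)=\prod_{i=1}^p(y-y_i)=\sum_{i=1}^pa_iy^i,\qquad y_i=x_i-x_1 .
\]
Then $P$ is the polynomial ring $\ZZ[a_1,\dots,a_{p-1}]$, with $\deg a_i=p-i$. By a \emph{monomial} we mean a monomial in these variables, unless we say otherwise.

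For $F\in P$, let $F^y\in P[y]$ be the result of the substitution
\[
a_i\longmapsto\sum_{j=i}^p\binom ji a_jy^{j-i}.
\]
For $\Phi\in P[y]$, let $\langle\Phi\rangle\in P$ be the coefficient of $y^{p-1}$ in the remainder of the division of $\Phi$ by $g$. We define additive operators on $P$ by
\[
\theta_j(F)=\bigl\langle(-y)^jF^y\bigr\rangle\quad(0\le j\le p-1),\qquad\theta=\theta_0 .
\]
The value of $F^y$ at $y=y_i$ is the polynomial $F_{(i)}$ obtained from $F$ by exchanging $x_1$ and $x_i$. So Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\langle\Phi\rangle=\sum_{i=1}^p\frac{\Phi(y_i)}{g'(y_i)},\qquad
\theta_j(F)=\sum_{i=1}^p\frac{(x_1-x_i)^jF_{(i)}}{\prod_{l\neq i}(x_i-x_l)} .
\end{equation}
In particular $\theta$ is an $R$-linear map $P\to R$ of degree $1-p$, and $\theta(a_1)=p$. We also need the resultant of $g$ and $g'$,
\[
\Delta=\prod_ig'(y_i)=\prod_{i\ne j}(x_i-x_j)\in R .
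\]
It is the restriction of $\delta=\chern_{p^2-p}(\gl)\in\ch G$.

Let $X\simeq\PP^{p-1}$ be the space of hyperplanes in $k^p$. The action of $G$ on $X$ is transitive, and the stabilizer is an extension of $\mathrm{GL}_{p-1}$ by a vector group. Hence restriction to the first fixed point of $T$ identifies $\ch G(X)$ with $P$, and $\chern_{p-i}(\mathrm T_X)$ with $a_i$. We denote by
\[
\kappa\colon P=\ch G(X)\longrightarrow\ch G
\]
the proper pushforward.

All presentations are homogeneous, with generators of positive degree; those of $\coh G$ are presentations as a graded-commutative ring.

\section{The main results}\label{sec:main}

For each monomial $F$ of degree at least $p$ we introduce a symbol $[F]$ of degree $\deg F-p+1$. If $\deg F<p$, then $[F]$ stands for the integer $\theta(F)$; thus $[1]=0$ and $[a_1]=p$. We extend the notation $[F]$ to all $F\in P$ by linearity.

\begin{theorem}\label{thm:chow}
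Over any field, the ring $\ch{\pgl}$ is generated by $\delta$, by the classes $[F]=\kappa(F)$, and, if $\chr k\neq p$, by one more class $\rho$, of degree $e(p+1)$. The following is a complete set of relations, where $E$ and $F$ range over the monomials:
\begin{enumeratea}
\item $[\theta_j(F)]=0$ for $0\le j\le p-2$, and $[\theta_{p-1}(F)]=[F]$;
\item $[E]\,[F]=[E\,\theta(F)]$ and $\delta\,[F]=[\Delta F]$;
\item $\rho\,[F]=0$, if $\chr k\neq p$.
\end{enumeratea}
The generators $\delta$ and $[F]$, with the relations \textup{(a)} and \textup{(b)}, give a presentation of $R$. Both presentations remain valid if one keeps only the finitely many generators and relations of degree at most $4p^2$.
\end{theorem}

Notice that (c) includes the relation $p\rho=0$.

\begin{corollary}\label{cor:torsion}
The homomorphism $\res\colon\ch{\pgl}\to R$ always has a section that is a ring homomorphism. If $\chr k=p$, it is an isomorphism. Otherwise its kernel is the $\FF_p$-vector space with basis $\delta^i\rho^j$, where $i\ge0$ and $j>0$.
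\end{corollary}

For example, over $\QQ$ the first torsion class has degree $p^2-1$, while over $\CC$ it has degree $p+1$.

\begin{theorem}\label{thm:coh}
A presentation of $\coh{\pgl}$ is obtained from the presentation of Theorem~\ref{thm:chow} for $k=\CC$ by doubling the degrees, and adding a generator $\beta$ of degree $3$ and the relations $\beta^2=0$ and $\beta\,[F]=0$. It is enough to take those $[F]$ of degree at most $4p^2$ in the Chow ring.
\end{theorem}

Most of the generators are redundant. Given a monomial $F=a_{i_1}\cdots a_{i_d}$ with $i_1\le\dots\le i_d$, set
\begin{equation}\label{eq:rule}
n_0=p-1,\qquad n_s=\max\bigl(n_{s-1}-\lfloor i_s/2\rfloor,\ \lfloor n_{s-1}/2\rfloor\bigr)\quad(1\le s\le d).
\end{equation}
We call $F$ \emph{admissible} if $n_d>0$ and $F$ is not divisible by $a_1^p$.

\begin{theorem}\label{thm:generators}
The ring $R$ is generated by $\Delta$ and by the $\theta(F)$, where $F$ is either admissible or one of $a_{p-1}^{p+1},\dots,a_{p-1}^{2p-1}$. Consequently $\ch{\pgl}$ and $\coh{\pgl}$ are generated by $\delta$ and the corresponding $\kappa(F)$, together with $\rho$ and $\beta$ when these are present.
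\end{theorem}

\begin{theorem}\label{thm:size}
For each of the rings $R$, $\ch{\pgl}$ and $\coh{\pgl}$, the least number of generators and the least number of relations in a presentation are, respectively,
\[
\exp\bigl(2\pi\sqrt{p/3}+O(\log^2p)\bigr)\quad\text{and}\quad
\exp\bigl(4\pi\sqrt{p/3}+O(\log^2p)\bigr),
\]
with absolute implied constants. There is a presentation on the generators of Theorem~\ref{thm:generators} that satisfies both estimates.
\end{theorem}

These results are proved in Section~\ref{sec:proofs}. The next one is proved in Section~\ref{sec:low}.

\begin{proposition}\label{prop:perpetuants}
For $0<m<p$, the least number of generators of $R$ needed in degree $m$ is the coefficient of $z^m$ in
\[
\frac{z^2}{1-z^2}+\sum_{d\ge3}\frac{z^{2^{d-1}-1}}{(1-z^2)(1-z^3)\cdots(1-z^d)} .
\]
\end{proposition}

\section{Preliminaries on the pushforward}

We use the equivariant intersection theory of \cite{eg}. The facts that we need, including transfers and Mackey's formula, can be found in \cite[Section~4]{vistoli} and \cite[Chapter~2]{totaro-book}, and hold over any field.

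\begin{lemma}\label{lem:kappa}
We have $\res\circ\kappa=\theta$, and $u\,\kappa(F)=\kappa(\res(u)F)$ for all $u\in\ch G$. The classes $\delta$ and $\kappa(F)$ satisfy relations \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:chow}.
\end{lemma}

\begin{proof}
The first equality follows from \eqref{eq:lagrange} and the localization formula for $T$ (\cite{eg-loc}). The second is the projection formula. Together they imply (b).

The line bundle $\mathcal O(-1,1)$ on $X\times X$ is $G$-equivariant, and its first Chern class $\zeta$ restricts to $x_l-x_i$ at the fixed point $(i,l)$. By localization, the pushforward of $\zeta^j\operatorname{pr}_1^*F$ along the second projection is $\theta_j(F)$. Its pushforward along the first is $\langle y^j\rangle F$, which is $0$ for $j\le p-2$ and $F$ for $j=p-1$. The two have the same image under $\kappa$, and this is (a).
\end{proof}

If $H\subseteq G$ is a closed subgroup acting on a scheme $Y$, we set
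\[
\Q H(Y)=\operatorname{coker}\bigl(\ch H(Y\times X)\longrightarrow\ch H(Y)\bigr),
\]
where the map is the pushforward. We write $\Q H$ when $Y$ is a point; so $\Q G=\ch G/\kappa(P)$. These groups are killed by $p$, because $\kappa(a_1)=p$, and they are rings when $Y$ is smooth. We have $\Q T=0$, since $T$ has a fixed point in $X$.

Being cokernels, they inherit pullbacks, proper pushforwards, restrictions and transfers, invariance under affine bundles, and the right exact localization sequence. In particular, $\Q H(V\setminus\{0\})=\Q H/(\chern_{\dim V}(V))$ for a representation $V$. By the usual transfer argument, restriction to a subgroup of finite index prime to $p$ is injective.

\begin{lemma}\label{lem:vanish}
Let $Y\subseteq\gl$ be a locally closed $H$-invariant subscheme containing no scalar matrix. Assume that one of the following conditions holds at all its geometric points:
\begin{enumeratea}
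\item the matrix is not invertible;
\item the matrix has a multiple eigenvalue, and has non-zero trace if $\chr k=p$.
\end{enumeratea}
Then $\Q H(Y)=0$.
\end{lemma}

\begin{proof}
Each equivariant Chow group of $Y$ is a Chow group of $Y_H=(Y\times U)/H$, for a suitable open subset $U$ of a representation. A point of $Y_H$ with residue field $L$ gives a central simple $L$-algebra of degree $p$, with a non-central element satisfying (a) or (b).

Suppose that this is a division algebra. Then the element is invertible and generates a field of degree $p$, so its reduced characteristic polynomial is irreducible. Such a polynomial can have a multiple root only if $\chr k=p$ and it is of the form $t^p-b$, and then the trace is $0$. So the algebra is not a division algebra; as $p$ is prime, it is split.

Thus the Brauer--Severi scheme $(Y\times X)_H\to Y_H$ has a rational section over every subvariety of $Y_H$, and the pushforward is surjective.
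\end{proof}

\section{On the operator $\theta$}\label{sec:theta}

Let $K\subseteq P$ be the subgroup generated by the $\theta_j(F)$ with $j\le p-2$ and by the $\theta_{p-1}(F)-F$. By Lemma~\ref{lem:kappa}, it is contained in $\ker\theta$.

Let $\iota$ be the endomorphism of the ring $P[y]$ with $\iota(F)=F^y$ for $F\in P$ and $\iota(y)=-y$. Taylor's formula $\sum_{i\geq 1}a_i^yz^i=g(y+z)-g(y)$ shows that $\iota$ is an involution and that $\iota(g)=-g$. Modulo $g$ it fixes each $F\in R$, because $F^y-F$ vanishes at all the $y_i$. Since the $Fy^j$ with $j\le p-1$ span $P[y]/(g)$, we get
\begin{equation}\label{eq:K}
K=\bigl\{\langle\iota\Phi\rangle-\langle\Phi\rangle\bigm|\Phi\in P[y]/(g)\bigr\}.
\end{equation}
So $K$ is the image of an $R$-linear map $P[y]/(g)\to P$ of degree $1-p$.

\begin{proposition}\label{prop:theta}\hfil
\begin{enumeratea}
\item The ring $R/\theta(P)$ is the polynomial ring $\FF_p[\Delta]$.
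\item The kernel of $\theta$ is $\ZZ[\Delta]+K$.
\end{enumeratea}
\end{proposition}

Let $S^-$ be the $\sym$-module $S$ twisted by the sign. Let $\varepsilon\colon S\to\FF_p[t]$ be the ring homomorphism sending $x_i-x_j$ to $(i-j)t$. It is $\cyc$-invariant, and $\varepsilon(\Delta)=-t^{p^2-p}$.

\begin{lemma}\label{lem:tate}
For $i=0$ and $i=-1$, the $p$-primary part of the Tate cohomology group $\tate^i(\sym,S^-)$ is a cyclic graded $\FF_p[\Delta]$-module.
\end{lemma}

\begin{proof}
Taking $u_j=x_{j+1}-x_j$, with indices modulo $p$, we have $S=S'/(u_1+\dots+u_p)$, where $\cyc$ permutes the variables of $S'=\ZZ[u_1,\dots,u_p]$ cyclically. Set $v=u_1\cdots u_p$. Then $S'$ is the direct sum of $\ZZ[v]$ and a free $\ZZ\cyc$-module. So its Tate cohomology is $\FF_p[v]$ in even degrees and $0$ in odd degrees, and the norm $u_1+\dots+u_p$ acts on it by $0$. The long exact sequence shows that $\tate^0(\cyc,S)=\FF_p[v]$, and that $\tate^{-1}(\cyc,S)$ is free of rank one over this ring.

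Since $\varepsilon(v)=t^p$, the map $\varepsilon$ embeds $\tate^0(\cyc,S)$ in $\FF_p[t]$. Hence the class of $\Delta$ is $-v^{p-1}$, and the permutation $j\mapsto bj$, for $b\in\FF_p^*$, multiplies the class of $v$ by $b$. A homogeneous generator of $\tate^i(\cyc,S^-)$ is an eigenvector for $\FF_p^*$, so the $\FF_p^*$-invariants of this module are free of rank one over $\FF_p[\Delta]$. The $p$-primary part of $\tate^i(\sym,S^-)$ embeds in these invariants by restriction, and is therefore cyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
The group $R/\theta(P)$ is killed by $p=\theta(a_1)$. So is $\ker\theta/K$: if $\theta(F)=0$ and $\Phi=F\cdot a_1^y$, then $\langle\Phi\rangle=pF$ and $\langle\iota\Phi\rangle=a_1\theta(F)=0$.

For $\nu=1,2,3$, let $\Alt_\nu$ be the alternating sum over the permutations of $x_\nu,\dots,x_p$. Set $\Pi_\nu=\prod_{\nu\le i<j}(x_i-x_j)$ and $\partial_\nu=\Pi_\nu^{-1}\Alt_\nu\colon S\to S$. By \eqref{eq:lagrange} we have $\partial_1=\theta\partial_2$. The map $\partial_2\colon S\to P$ is surjective, because it is $P$-linear and sends $y_2^{p-2}y_3^{p-3}\cdots y_{p-1}$ to $1$. The alternating elements of $S$ are those of $\Pi_1R$, so
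\[
R/\theta(P)\simeq\Pi_1R/\Alt_1(S)=\tate^0(\sym,S^-).
\]

Next we claim that $\partial_2$ induces a surjection $\tate^{-1}(\sym,S^-)\to\ker\theta/K$. Since $\partial_2$ maps $\ker\Alt_1$ onto $\ker\theta$, we have to show that $\partial_2(u+su)\in K$ for every $u\in S$ and every simple transposition $s$. If $s$ fixes $1$, this element is $0$.

Let $s=(1\,2)$. The element $\partial_3u$ is symmetric in $y_3,\dots,y_p$, so it equals $\Phi(y_2)$ for some $\Phi\in P[y]$. Since $\Pi_2=\Pi_3\,g'(y_2)/y_2$ and $y_1=0$, we have
\[
\partial_2u=\sum_{i=2}^p\frac{y_i\Phi(y_i)}{g'(y_i)}=\langle y\Phi\rangle .
\]
Moreover $\partial_3(su)=s\,\partial_3u=(\iota\Phi)(y_2)$, whence $\partial_2(su)=\langle y\,\iota\Phi\rangle=-\langle\iota(y\Phi)\rangle$. The claim follows from \eqref{eq:K}.

By Lemma~\ref{lem:tate}, both $R/\theta(P)$ and $\ker\theta/K$ are cyclic graded $\FF_p[\Delta]$-modules. Now $\varepsilon(g)=y^p-t^{p-1}y$ is an additive polynomial, so $\varepsilon(F^y)=\varepsilon(F)$ for all $F\in P$. Therefore $\varepsilon$ vanishes on $K$, which contains $\theta(P)$. It does not vanish on any power of $\Delta$, and these powers lie in $\ker\theta$, because $\theta(1)=0$. So the powers of $\Delta$ are non-zero in both modules. In particular both are non-zero in degree $0$, and are generated by the class of $1$.
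\end{proof}

\begin{corollary}\label{cor:R}
Let $R'$ be the ring with generators $\delta$ and $[F]$ and relations \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:chow}. The homomorphism $R'\to R$ sending $\delta$ to $\Delta$ and $[F]$ to $\theta(F)$ is an isomorphism.
\end{corollary}

\begin{proof}
The homomorphism exists by Lemma~\ref{lem:kappa}. By (b), the $[F]$ with $F\in P$ form an ideal $[P]$ of $R'$. We have $[K]=0$ by (a), and $[\Delta^j]=\delta^j[1]=0$. So $[P]$ maps isomorphically onto $\theta(P)$, by Proposition~\ref{prop:theta}(b). The ring $R'/[P]$ is a quotient of $\FF_p[\delta]$, hence it maps isomorphically onto $R/\theta(P)=\FF_p[\Delta]$.
\end{proof}

\section{On $\cyc\ltimes T$ and $\cyc\times\mu_p$}

In this section we assume either that $\chr k=p$, or that $\omega\in k$. In the second case $\ch\cyc=\ZZ[\xi]/(p\xi)$, where $\xi$ is the first Chern class of the character $\sigma\mapsto\omega$. In the first case $\ch\cyc=\ZZ$, because $\cyc$ acts freely by translations on the affine line, with quotient an affine line.

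Let $V\subseteq\gl$ be the $M$-invariant subspace of products of $\sigma$ with a diagonal matrix, and set $v=\chern_p(V)$.

\begin{lemma}\label{lem:M}
The $\FF_p$-algebra $\Q M$ is generated by $v$ if $\chr k=p$, and by $v$ and $\xi$ otherwise.
\end{lemma}

\begin{proof}
Let $V^0\subseteq V$ be the open subset of invertible matrices. By Lemma~\ref{lem:vanish}(a),
\[
\Q M/(v)=\Q M(V\setminus\{0\})=\Q M(V^0).
\]
The weights of $T$ on $V$ are the $x_{j+1}-x_j$. They generate the character group, with the only relation that their sum is $0$. Hence the determinant $V^0\to\gm$, which is $M$-invariant, is a $T$-torsor. So $\ch M(V^0)=\ch\cyc(\gm)$, with trivial action on $\gm$, and this is a quotient of $\ch\cyc$. We conclude by induction on the degree.
\end{proof}

Now assume $\chr k\ne p$. Let $\Gamma=\cyc\times\mu_p\subseteq M$ be generated by $\sigma$ and $\tau=\operatorname{diag}(\omega,\omega^2,\dots,\omega^p)$. We recall some elementary facts from \cite[Section~5]{vistoli}. We have $\ch\Gamma=\ZZ[\xi,\eta]/(p\xi,p\eta)$, where $\eta$ comes from the inclusion $\mu_p\subseteq\gm$. The matrices $\sigma^i\tau^j$ form a basis of eigenvectors of $\Gamma$ in $\gl$, with weights $i\eta-j\xi$. The total Chern class of $\gl$ restricts to
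\begin{equation}\label{eq:dickson}
\prod_{i,j\in\FF_p}(1+i\eta-j\xi)=1-q+r^{p-1},
\end{equation}
where $r=\xi^p\eta-\xi\eta^p$ and $q$ has degree $p^2-p$. By Dickson's theorem (\cite{dickson}), the invariants of $\mathrm{SL}_2(\FF_p)$ in $\FF_p[\xi,\eta]$ form the polynomial ring $\FF_p[q,r]$. The matrices $(\omega^{ij})$ and $\operatorname{diag}(\omega^{i(i-1)/2})$ normalize $\Gamma$, and the automorphisms they induce generate $\mathrm{SL}_2(\FF_p)$. So $\ch G$ maps into $\FF_p[q,r]$.

\begin{lemma}\label{lem:Gamma}
We have $\Q\Gamma=\FF_p[\xi,\eta]$. The restriction $\Q M\to\Q\Gamma$ is injective, and sends $\xi v$ to $-r$.
\end{lemma}

\begin{proof}
The class $\chern_{p^2-1}(\gl)$ restricts to $0$ on $T$, so its pullback to $\ch G(X)=P$ is $0$. Hence $r^{p-1}$ pulls back to $0$ in $\ch\Gamma(X)$, and annihilates the image of the pushforward $\ch\Gamma(X)\to\ch\Gamma$. As $\FF_p[\xi,\eta]$ is a domain, this image is $0$ modulo $p$.

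The restriction of $v$ is $\prod_j(\eta-j\xi)=\eta^p-\xi^{p-1}\eta$, which is algebraically independent of $\xi$. Now apply Lemma~\ref{lem:M}.
\end{proof}

\section{Localization}

\begin{proposition}\label{prop:Q}\hfil
\begin{enumeratea}
\item If $\chr k=p$, the restriction $\Q G\to\Q M$ is injective.
\item If $\chr k\neq p$, then $\Q G$ is a polynomial ring over $\FF_p$ on $\delta$ and a class of degree $e(p+1)$.
\end{enumeratea}
\end{proposition}

\begin{proof}
If $\chr k=p$, let $W\subseteq\gl$ be the affine hyperplane of matrices of trace $1$; otherwise, let $W=\liesl$. Let $\ft\subseteq W$ consist of the diagonal matrices, and let $W^0$ and $\ft^0$ be the open subsets where the eigenvalues are distinct. Then $W^0=G\times^N\ft^0$, and the index of $M$ in $N$ is prime to $p$. So
\begin{equation}\label{eq:regular}
\Q G(W^0)=\Q N(\ft^0)\subseteq\Q M(\ft^0).
\end{equation}

If $\chr k=p$, then $W$ contains no scalar matrix, and Lemma~\ref{lem:vanish}(b) gives $\Q G=\Q G(W)=\Q G(W^0)$. The resulting injection $\Q G\to\Q M(\ft^0)$ factors through $\Q M$. This proves (a).

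Suppose that $\chr k\ne p$, and for the moment that $\omega\in k$. The only scalar matrix in $W$ is $0$. Set $\chi=\chern_{p^2-1}(W)$. The representation $\ft$ of $M$ is the sum of the non-trivial characters of $\cyc$, so its top Chern class is $-\xi^{p-1}$. By Lemma~\ref{lem:vanish}(b),
\begin{equation}\label{eq:quotients}
\Q G(W^0)=\Q G/(\chi),\qquad\Q M(\ft^0)=\Q M/(\xi^{p-1}).
\end{equation}
We claim that the restriction $\Q G\to\FF_p[q,r]\subseteq\Q\Gamma$ is an isomorphism onto $\FF_p[q,r]$.

Let $u$ be a homogeneous element of its kernel. By Lemma~\ref{lem:Gamma} it restricts to $0$ in $\Q M$, so $u=\chi u'$ by \eqref{eq:regular} and \eqref{eq:quotients}. Since $\chi$ restricts to $r^{p-1}\neq0$, the class $u'$ is also in the kernel. Hence $u=0$, by induction on the degree.

The class $\delta$ restricts to $-q$, by \eqref{eq:dickson}. To lift $r$, let $w\in\Q N$ be the transfer of $\xi v\in\Q M$, and compute its restriction to $M$ by Mackey's formula. The double cosets outside the normalizer of $M$ contribute transfers from $\Q T=0$. The other $p-1$ are represented by the permutations $j\mapsto bj$. These act on $\Gamma$ with determinant $1$, so they fix $r$, and therefore $\xi v$, by Lemma~\ref{lem:Gamma}. Thus $w$ restricts to $(p-1)\xi v=-\xi v$.

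By \eqref{eq:regular} there is $u\in\Q G$ of degree $p+1$ with the same image as $w$ in $\Q N(\ft^0)$. By \eqref{eq:quotients}, its restriction to $\Gamma$ is congruent to $r$ modulo $\xi^{p-1}$. This restriction is a scalar multiple of $r$, for reasons of degree, and $\xi^{p-1}$ does not divide $r$. So it equals $r$, and the claim is proved.

In general $k(\omega)/k$ is a Galois extension of degree $e$, which is prime to $p$. Pullback followed by pushforward along it is multiplication by $e$, and the composite in the other order is the sum over the Galois group. So $\Q G$ is the ring of Galois invariants in $\FF_p[q,r]$. The subgroup scheme $\cyc\times\mu_p$ and the class $\eta$ are defined over $k$, while the Galois group acts on $\xi$ through a faithful character with values in $\FF_p^*$. Hence it acts on $r$ through the same character, and it fixes $q$. The invariants are $\FF_p[q,r^e]$.
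\end{proof}

\section{On the coinvariants}

Set $\oP=P/pP$ and $\oR=R/pR$. Since $P/R$ is torsion-free, $\oR\subseteq\oP$. Let $\fm\subseteq\oR$ be the ideal of elements of positive degree, and $J=\fm\oP$. By Proposition~\ref{prop:theta},
\begin{equation}\label{eq:m}
\fm=\Delta\oR+\theta(\oP).
\end{equation}

The monomial $a_{i_1}\cdots a_{i_d}$ has \emph{length} $d$ and \emph{weight} $w=\sum_s(i_s-1)$; its degree is $(p-1)d-w$. Let $D$ be the derivation of $\oP$ with $Da_i=(i+1)a_{i+1}$; in particular $Da_{p-1}=0$. It preserves length, raises weight by $1$, and satisfies $D^p=0$.

\begin{lemma}\label{lem:leading}
If $F$ is a monomial of length $d$, then $\theta(F)+D^{p-1}F\in\oP$ is a combination of monomials of length greater than $d$. The element $\Delta-a_1^p\in\oP$ is a combination of monomials of length greater than $p$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $a_i^y=\sum_{j<p}(D^ja_i)y^j/j!$. Hence all the coefficients of $F^y$ have length $d$, and that of $y^{p-1}$ is $D^{p-1}F/(p-1)!=-D^{p-1}F$. For $j\geq p$ the polynomial $\langle y^j\rangle$ has no constant term. This gives the first statement.

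The element $\Delta$ is the determinant of multiplication by $g'(y)=a_1^y$ on $\oP[y]/(g)$. Up to terms of length at least $2$, the matrix is that of multiplication by $a_1^y$ on $\oP[y]/(y^p)$. The latter is triangular, with entries of length $1$ and with $a_1$ on the diagonal.
\end{proof}

Let $F$ and $F'$ be distinct monomials of the same degree. We call $F'$ \emph{higher} than $F$ if it is longer, or if it has the same length and has the greater exponent at the last variable where the exponents differ. This is a total order in each degree, compatible with multiplication.

A monomial is \emph{reducible} for a homogeneous ideal if it is congruent, modulo that ideal, to a combination of higher monomials. Multiples of reducible monomials are reducible, and the irreducible monomials span the quotient ring.

\begin{proposition}\label{prop:straighten}
Every monomial that is not admissible is reducible for $J$. Hence the admissible monomials generate $\oP$ as an $\oR$-module.
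\end{proposition}

The proof rests on two lemmas on ideals generated by powers of linear forms.

\begin{lemma}\label{lem:pade}
Let $c\ge0$ and $h\ge1$ satisfy $c+2h-1\le p-1$. Then in $\FF_p[x,z]$ we have
\[
x^cz^{2h-1}\in\bigl(x^{c+h},\,(x+z)^{c+h},\,z^{2h}\bigr).
\]
\end{lemma}

\begin{proof}
Set $n=c+h$. After setting $x=1$, it is enough to show that the map $(A,B)\mapsto A+B(1+z)^n$, from pairs of polynomials of degree less than $h$ to $\FF_p[z]/(z^{2h})$, is surjective. The dimensions are equal, so we prove that it is injective.

Let $(A,B)$ be a non-zero element of the kernel; then both $A$ and $B$ are non-zero. The Wronskian of $A$ and $B(1+z)^n$ is divisible by $z^{2h-1}$, and equals $(1+z)^{n-1}$ times
\[
(AB'-A'B)(1+z)+nAB .
\]
This polynomial has degree at most $2h-2$, so it is $0$. Its coefficient in degree $\deg A+\deg B$ shows that $p$ divides $n+\deg B-\deg A$. But this integer lies between $c+1$ and $c+2h-1$, a contradiction.
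\end{proof}

For $I\subseteq\{1,\dots,d\}$, set $t_I=\sum_{s\in I}t_s\in\FF_p[t_1,\dots,t_d]$. We order the monomials in the $t_s$ lexicographically, comparing first the exponents of $t_d$, then those of $t_{d-1}$, and so on.

\begin{lemma}\label{lem:powers}
Let $i_1,\dots,i_d$ and $n_0,\dots,n_d$ be as in \eqref{eq:rule}. Modulo the ideal generated by all the $t_I^{\,p-1-n_d}$, the monomial $t_1^{i_1-1}\cdots t_d^{i_d-1}$ is a combination of lexicographically greater monomials of the same degree.
\end{lemma}

\begin{proof}
We use induction on $d$; for $d=0$ the ideal is the unit ideal. Set $c=p-1-n_{d-1}$ and
\[
h=n_{d-1}-n_d=\min\bigl(\lfloor i_d/2\rfloor,\lceil n_{d-1}/2\rceil\bigr).
\]
Multiply the statement for $d-1$ by $t_d^{i_d-1}$. Since the monomials divisible by $t_d^{i_d}$ are greater than the given one, it is enough to show that
\[
t_I^c\,t_d^{i_d-1}\in\bigl(t_I^{c+h},\,(t_I+t_d)^{c+h},\,t_d^{i_d}\bigr)
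\]
for $I\subseteq\{1,\dots,d-1\}$. This is clear if $h=0$. Otherwise $2h-1\le n_{d-1}$ and $2h\le i_d$, and we multiply the conclusion of Lemma~\ref{lem:pade} by $t_d^{i_d-2h}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straighten}]
By Lemma~\ref{lem:leading}, $a_1^p$ is reducible. Let $F=a_{i_1}\cdots a_{i_d}$, with $i_1\le\dots\le i_d$ and $n_d=0$. Define a linear map
\[
\varphi\colon\FF_p[t_1,\dots,t_d]\longrightarrow\oP,\qquad\varphi(t^\mu)=\prod_sD^{\mu_s}a_1 .
\]
Here $D^ja_1$ is a non-zero multiple of $a_{j+1}$ for $j\le p-2$, and is $0$ for larger $j$. By the Leibniz rule,
\[
\varphi(t_I^{p-1}t^\mu)=D^{p-1}\Bigl(\prod_{s\in I}D^{\mu_s}a_1\Bigr)\prod_{s\notin I}D^{\mu_s}a_1 .
\]
By \eqref{eq:m} and Lemma~\ref{lem:leading}, this is congruent modulo $J$ to a combination of monomials of length greater than $d$.

Now apply $\varphi$ to the congruence of Lemma~\ref{lem:powers}. The given monomial goes to a non-zero multiple of $F$. A lexicographically greater $t^\mu$ stays greater when its exponents are put in increasing order, so it goes to a multiple of a monomial higher than $F$. Hence $F$ is reducible. The last statement follows from the graded Nakayama lemma.
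\end{proof}

Let $\parts(n)$ be the number of partitions of $n$, and $\alpha=\pi\sqrt{2/3}$, so that $\alpha\sqrt{2p}=2\pi\sqrt{p/3}$. We will use the classical estimates (see \cite[Chapter~14]{apostol})
\[
\parts(n)\le\exp(\alpha\sqrt n),\qquad\parts(n)\sim\frac{\exp(\alpha\sqrt n)}{4\sqrt3\,n}.
\]

\begin{lemma}\label{lem:count}
An admissible monomial has degree at most $m_0=2p^2-6p+5$. It is the product of a power $a_1^j$ with $j<p$, of at most $\log_2p$ variables, and of a monomial in $a_2,\dots,a_{p-1}$ of weight at most $2p$. Hence the number $b$ of admissible monomials satisfies
\[
b\le\exp\bigl(\alpha\sqrt{2p}+O(\log^2p)\bigr).
\]
\end{lemma}

\begin{proof}
Each factor other than $a_1$ lowers $n_s$, so there are at most $p-2$ of them. The degree is then at most $(p-1)^2+(p-2)^2=m_0$.

There are at most $\log_2p$ steps with $n_s=\lfloor n_{s-1}/2\rfloor$. In the others $i_s-1\le2\lfloor i_s/2\rfloor=2(n_{s-1}-n_s)$, so their total weight is at most $2p$. Finally, there are at most $\parts(w)$ monomials in $a_2,\dots,a_{p-1}$ of weight $w$.
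\end{proof}

\begin{corollary}\label{cor:generators}
The elements listed in Theorem~\ref{thm:generators} generate $R$.
\end{corollary}

\begin{proof}
Each graded piece of $R$ is a finitely generated abelian group, so it is enough to check this modulo each prime. By Proposition~\ref{prop:straighten} and \eqref{eq:m}, the ideal $\fm$ is generated by $\Delta$ and the $\theta(F)$ with $F$ admissible. So these generate the algebra $\oR$.

For the other primes, set $x_i'=x_i-\frac1p\sum_jx_j$. Then $R[1/p]$ is the polynomial ring over $\ZZ[1/p]$ on the complete symmetric functions $h_2(x'),\dots,h_p(x')$. We have $a_{p-1}=px_1'$, and \eqref{eq:lagrange} gives $\theta(a_{p-1}^{p-1+j})=p^{p-1+j}h_j(x')$.
\end{proof}

\section{The number of generators and relations}

\begin{proposition}\label{prop:lower}
For all sufficiently large $p$ we have
\[
\dim\fm/\fm^2\ge p^{-7}\exp(\alpha\sqrt{2p}).
\]
\end{proposition}

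\begin{proof}
Let $L\subseteq\oP$ be the part of length $p-1$, and $L_w$ its part of weight $w$. We first show that $D$ has large rank on some $L_w$, by an argument familiar from \cite{almkvist-fossum}.

Let $\Lambda=\FF_p[D]/(D^p)$, acting on tensor products by the Leibniz rule. The span $U$ of the $a_i$ is isomorphic to $\Lambda/(D^{p-1})$. For every $\Lambda$-module $Z$ there is an exact sequence
\[
0\longrightarrow Z\longrightarrow\Lambda\otimes Z\longrightarrow U\otimes Z\longrightarrow0
\]
with free middle term. As $\Lambda$ is self-injective, tensoring with $U$ turns a Jordan block of size $i<p$ into one of size $p-i$ plus a free module. So $U^{\otimes(p-1)}$ has only one block that is not free, and its direct summand $L=\operatorname{Sym}^{p-1}U$ has at most one.

Choose a homogeneous Jordan basis of $L$. A free block meeting $L_w$ starts in one of the weights $w-p+1,\dots,w$. Hence for each $w$ there is $w'\le w$ with
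\begin{equation}\label{eq:rank}
\dim D^{p-1}L_{w'}\ge(\dim L_w-1)/p .
\end{equation}

Take $u=\lceil5\sqrt p\log p\rceil$ and $w=2(p-1)-u$. The dimension of $L_w$ is the number of partitions of $w$ with at most $p-1$ parts, each at most $p-2$. These conditions exclude at most $2\sum_{i\le p}\parts(i)=o(\parts(w))$ partitions. So the right hand side of \eqref{eq:rank} is at least $Cp^{-2}\exp(\alpha\sqrt w)$, for an absolute constant $C>0$.

The elements of $\theta(L_{w'})$ have degree $m=(p-1)(p-2)-w'$, and $0<m<\deg\Delta$ for large $p$. Consider the projection of the degree $m$ part of $\oP$ that discards the monomials of length at least $p$. By Lemma~\ref{lem:leading}, the image of $\fm$ contains $D^{p-1}L_{w'}$.

By \eqref{eq:m} and the same lemma, the image of $\fm^2$ is spanned by the images of products $\theta(E)\theta(F)$ of degree $m$, where $E$ and $F$ are monomials of total length $d\le p-1$. Their total weight is
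\[
(p-1)d-m-2(p-1)=w'-(p-1)(p-d).
\]
Since $w'<2(p-1)$, this forces $d=p-1$, and the total weight is $w'-p+1\le(w-u)/2$. A monomial is determined by its length and a partition of its weight. So, using $\sqrt i+\sqrt j\le\sqrt{2(i+j)}$, the number of pairs $(E,F)$ is at most
\[
p\sum_{i+j=w'-p+1}\parts(i)\parts(j)\le p^2\exp\bigl(\alpha\sqrt{w-u}\bigr).
\]

We have $4.5<5\alpha/(2\sqrt2)<4.6$, and therefore
\[
\alpha\sqrt w-\alpha\sqrt{w-u}\ge\frac{\alpha u}{2\sqrt{2p}}\ge4.5\log p .
\]
Hence $\dim\fm/\fm^2\ge(Cp^{-2}-p^{-2.5})\exp(\alpha\sqrt w)$. For large $p$ we also have $\alpha\sqrt{2p}-\alpha\sqrt w\le4.6\log p$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:rel-lower}
For large $p$, every presentation of $R$ has at least $\frac13(\dim\fm/\fm^2)^2$ relations.
\end{proposition}

\begin{proof}
Reduce the presentation modulo $p$, and eliminate the redundant generators; this does not increase the number of relations. The quadratic parts of the remaining relations span the kernel of $\operatorname{Sym}^2(\fm/\fm^2)\to\fm^2/\fm^3$. By Proposition~\ref{prop:lower}, and since $\sqrt{4p}<2\sqrt{2p}$, it is enough to show that
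\[
\dim\fm^2/\fm^3\le\exp\bigl(\alpha\sqrt{4p}+O(\log^2p)\bigr).
\]
By \eqref{eq:m} we have $\fm^2=\Delta^2\oR+\theta(J)$, while $\theta(J^2)\subseteq\fm^3$. So $\dim\fm^2/\fm^3\le1+\dim\oP/J^2$.

The product of two monomials reducible for $J$ is reducible for $J^2$. Let $F$ be irreducible for $J^2$, and let $F_1$ be a maximal divisor of $F$ that is irreducible for $J$. If $F\ne F_1$, write $F=F_1a_iF_2$; then $F_1a_i$ is reducible for $J$, so $F_2$ is not. Thus $F$ is a product of two admissible monomials and at most one variable.

By Lemma~\ref{lem:count}, $F$ is then the product of a power $a_1^j$ with $j<2p$, of at most $2\log_2p+1$ variables, and of a monomial in $a_2,\dots,a_{p-1}$ of weight at most $4p$. This gives the required bound.
\end{proof}

Let $\cX$ be a set of variables corresponding to the generators of positive degree in Corollary~\ref{cor:generators}. It has at most $b+p$ elements, all of degree less than $2p^2$.

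\begin{proposition}\label{prop:rel-upper}
The kernel $\fr$ of $\ZZ[\cX]\to R$ is generated by at most $3p^2b^2$ homogeneous elements of degree at most $4p^2$.
\end{proposition}

\begin{proof}
For a graded $\oR$-module $Z$, write $\mathrm t_i(Z)=\Tor_i^{\oR}(Z,\FF_p)$. We first bound $\mathrm t_2(\FF_p)$. Recall that $\oP/J$ has dimension at most $b$ and lives in degrees at most $m_0$. Likewise $\fm/\fm^2$ has dimension at most $b+1$ and lives in degrees at most $m_0+2p$.

The $\oP/J$-module $\mathrm t_1(\oP)$ is the kernel of $\fm\otimes_{\oR}\oP\to J$. This gives an exact sequence
\[
\Tor_2^{\oP}(\oP/J,\FF_p)\longrightarrow\mathrm t_1(\oP)\otimes_{\oP}\FF_p\longrightarrow\fm/\fm^2 .
\]
By the Koszul complex, the first term has dimension at most $\binom{p-1}2b$ and lives in degrees at most $m_0+2p$. So $\mathrm t_1(\oP)$ has at most $p^2b$ generators over $\oP/J$. It has dimension at most $p^2b^2$, and lives in degrees at most $2m_0+2p$.

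Set $I=\theta(\oP)$, and let $Z$ be the kernel of $\theta\colon\oP\to I$. If $F\in P$ and $\theta(F)=pE$ with $E\in R$, then $F-a_1E\in\ker\theta$. So $Z$ is generated by $1$, $a_1$ and the image of $K$, by Proposition~\ref{prop:theta}. By \eqref{eq:K} it has at most $pb+2$ generators, of degree at most $m_0$. We have an exact sequence
\[
\mathrm t_1(\oP)\longrightarrow\mathrm t_1(I)\longrightarrow\mathrm t_0(Z).
\]
Furthermore, multiplication by $\Delta$ on $\oR/I=\FF_p[\Delta]$ is injective, with cokernel $\FF_p$. This gives an exact sequence
\[
\mathrm t_1(I)\longrightarrow\mathrm t_2(\FF_p)\longrightarrow\mathrm t_0(I),
\]
in which the second map lowers degrees by $p^2-p$, and $\mathrm t_0(I)$ is a quotient of $\oP/J$. Altogether, $\mathrm t_2(\FF_p)$ has dimension at most $2p^2b^2$, and lives in degrees less than $4p^2$.

Since $R$ is torsion-free, $\fr/\ell\fr$ is the kernel of $\FF_\ell[\cX]\to R/\ell R$ for each prime $\ell$. Consider the map from $(\fr/\cX\fr)\otimes\FF_\ell$ to the span of $\cX$ that takes linear parts. For $\ell\ne p$ it is injective, because $R/\ell R$ is a polynomial ring. For $\ell=p$ its kernel is a quotient of $\mathrm t_2(\FF_p)$, by the change of rings sequence. So in each degree the number of generators of the abelian group $\fr/\cX\fr$ is at most the dimension of $\mathrm t_2(\FF_p)$ in that degree, plus the number of elements of $\cX$ of that degree. The statement follows.
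\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:chow} and Corollary~\ref{cor:torsion}]
By Lemma~\ref{lem:kappa} and Corollary~\ref{cor:R}, there is a ring homomorphism $R\to\ch G$ sending $\Delta$ to $\delta$ and $\theta(F)$ to $\kappa(F)$, and it is a section of $\res$. So $\ch G=R\oplus\fn$, where $\fn=\ker(\res)$. The ideal $\kappa(P)$ lies in the first summand, and annihilates $\fn$, by Lemma~\ref{lem:kappa}. It follows that $\fn$ maps isomorphically onto the kernel of the graded surjection
\[
\Q G\longrightarrow R/\theta(P)=\FF_p[\Delta].
\]

Suppose that $\chr k=p$. The algebra $\Q G$ is infinite-dimensional, so Proposition~\ref{prop:Q}(a) and Lemma~\ref{lem:M} show that it is a graded subring of a polynomial ring $\FF_p[v]$, with $\deg v=p$. The $(p-1)^{\rm th}$ power of any non-zero homogeneous element of $\Q G$ is then a non-zero multiple of a power of $\delta$, so it does not map to $0$ in $\FF_p[\Delta]$. Hence $\fn=0$.

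Suppose that $\chr k\ne p$. The second generator in Proposition~\ref{prop:Q}(b) has degree prime to $p$, so it maps to $0$ in $\FF_p[\Delta]$. It is therefore the image of a class $\rho\in\fn$, and the $\delta^i\rho^j$ with $j>0$ form a basis of $\fn$ over $\FF_p$. Relations (c) hold. The ring defined by (a), (b) and (c) is
\[
R\oplus\bigoplus_{j>0}\bigl(R/\theta(P)\bigr)\rho^j ,
\]
and so it maps isomorphically onto $\ch G$.

It remains to justify the truncation. By Proposition~\ref{prop:rel-upper}, $R$ has a presentation in degrees at most $4p^2$. The ideal $\theta(P)$ is generated by $p$ and the $\theta(F)$ with $F$ admissible, by Proposition~\ref{prop:straighten}. So $\ch G$ also has such a presentation, with at most one more generator and $b+1$ more relations.

Let $A$ be either of these rings, and $A'$ the ring defined by the truncated presentation. The map $A'\to A$ is bijective in degrees at most $4p^2$. Its inverse in these degrees extends to a ring homomorphism $A\to A'$, by what we have just said. The two homomorphisms are inverse on generators, hence everywhere.
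\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
We use Vistoli's results (\cite[Theorem~3.4, Corollary~3.5 and Section~13]{vistoli}): the cycle map identifies $\ch G$ with the even part of $\coh G$, and there is a class $\beta$ of degree $3$ with $\beta^2=0$, such that the odd part is the $\FF_p$-vector space with basis $\delta^i\rho^j\beta$, for $i,j\ge0$. His class $\rho$ agrees with ours up to a unit, since the torsion in degree $p+1$ has order $p$.

The ring $\coh G(X)=\coh{\mathrm{GL}_{p-1}}$ vanishes in odd degrees, so $\beta\kappa(F)=0$ by the projection formula. The ring defined in the statement is $\ch G\oplus\Q G\,\beta$, which maps isomorphically onto $\coh G$, by Proposition~\ref{prop:Q}(b). The last sentence of the theorem holds because $\kappa(P)$ is generated by $p=\kappa(a_1)$ and the $\kappa(F)$ with $F$ admissible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:generators} and \ref{thm:size}]
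Theorem~\ref{thm:generators} follows from Corollary~\ref{cor:generators} and the two theorems just proved.

For $R$, the upper bounds of Theorem~\ref{thm:size} are Lemma~\ref{lem:count} and Proposition~\ref{prop:rel-upper}, and the lower bounds are Propositions \ref{prop:lower} and~\ref{prop:rel-lower}. A presentation of $R$ gives one of $\ch G$ or $\coh G$ by adding at most two generators and $2b+3$ relations. Conversely, $R$ is the quotient of each of these rings by at most two elements, $\rho$ and $\beta$. So the same estimates hold for them.
\end{proof}

\section{On the ring $R$ in low degrees}\label{sec:low}

The series in Proposition~\ref{prop:perpetuants} is Stroh's generating function for perpetuants, the indecomposable seminvariants of a binary form of infinite order. The second half of the following proof is the classical argument, as explained in \cite{kraft-procesi}; we repeat it because we need it modulo $p$.

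\begin{proof}[Proof of Proposition~\ref{prop:perpetuants}]
Let $B=\ZZ_{(p)}[Y_0,Y_1,\dots]$, where $Y_i$ has degree $i$ and length $1$. Let $\nabla$ be the derivation with $\nabla Y_i=Y_{i-1}$ and $\nabla Y_0=0$, and $E$ its kernel. For $d\geq1$, the part of $B$ of length $d$ is dual to the ring of symmetric polynomials in $t_1,\dots,t_d$: the monomial $Y_{i_1}\cdots Y_{i_d}$ extracts the coefficient of $t_1^{i_1}\cdots t_d^{i_d}$. The map $\nabla$ is dual to multiplication by $t_1+\dots+t_d$. Hence $\nabla$ is surjective in positive length, and the part of $E$ of length $d$ is dual to the symmetric polynomials modulo $t_1+\dots+t_d$.

For $i<p$, send $Y_i$ to $(p-i)!$ times the $i^{\rm th}$ elementary symmetric function of the $x_j$. In degrees less than $p$ this identifies $B/(Y_0-p!)$ with $\ZZ_{(p)}[x_1,\dots,x_p]^{\sym}$, and $\nabla$ with $\sum_j\partial/\partial x_j$, whose kernel is $R\otimes\ZZ_{(p)}$. If $\nabla F=(Y_0-p!)F'$, then $F'$ has no constant term, so $F'=\nabla F''$ and $F-(Y_0-p!)F''\in E$. Therefore in these degrees $R\otimes\ZZ_{(p)}=E/(Y_0-p!)$, and $\oR=E/(p,Y_0)$.

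So we must count the indecomposables of $E/pE$ of degree $m$ and length $d\geq2$. If $d>m$ there are none, since every monomial is divisible by $Y_0$. If $d\le m<p$, the order of $\mathrm S_d$ is invertible, and the dual of the length $d$ part of $E/pE$ is the ring of symmetric polynomials on the hyperplane $\sum t_s=0$. Its Hilbert series is $\prod_{i=2}^d(1-z^i)^{-1}$.

Multiplication of the parts of lengths $h$ and $d-h$ is dual to restriction to $t_1+\dots+t_h=0$. Hence the indecomposables are dual to the symmetric polynomials divisible by $\prod t_I$, the product over the $2^{d-1}-1$ non-empty subsets of $\{1,\dots,d-1\}$. This product is invariant under $\mathrm S_{d-1}$, and up to sign under $\mathrm S_d$, so it is symmetric for $d\ge3$. For $d=2$ the polynomials in question are the multiples of $t_1^2$ in $\FF_p[t_1^2]$.

Thus the stated coefficient is the dimension of $\fm/\fm^2$ in degree $m$. It is at least $1$ for $m\geq2$, while modulo any other prime exactly one generator is needed in each degree from $2$ to $p$, and none in degree $1$. This completes the proof.
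\end{proof}

\begin{remark}
For $p=3$ the admissible monomials are $a_1^j$ and $a_1^ja_2$ with $j\le2$. The non-zero elements of positive degree that they give are $\theta(a_1^2)$ and $\theta(a_1^2a_2)$. Together with $\Delta$, these are Vezzosi's generators, up to sign.

For $p=5$, it is stated without proof at the end of the arXiv version of \cite{vistoli} that $R$ has nine generators, of degrees $2$, $3$, $4$, $5$, $6$, $7$, $9$, $12$ and $20$. This list is incomplete. By \eqref{eq:m} and Lemma~\ref{lem:leading}, all the monomials occurring in $\fm$ have length at least $2$, so those occurring in $\fm^2$ have length at least $4$. But $D^4(a_1^3)$ contains the term $36(Da_1)^2D^2a_1$, which is not $0$ modulo $5$. So $\theta(a_1^3)$, which has degree $8$, is indecomposable.
\end{remark}

\end{document}
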